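\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}

\title[Conductors and discriminants over imperfect residue fields]{The conductor--discriminant formula over imperfect residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G20, Secondary: 11G07, 11S15, 14G17, 14H25}

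\begin{document}

\begin{abstract}
Ogg and Saito expressed the discriminant of a curve over a discrete valuation ring with perfect residue field in terms of its Swan conductor and its special fibre. We determine how far this extends to arbitrary residue fields of characteristic $p$, using the Swan conductor of Abbes and Saito. The formula holds for all curves of genus $g\ge2$ if and only if $2g<p(p-1)$ and $2g\ne(p-1)(p-2)$. For elliptic curves it holds apart from one explicit family at $p=2$, for which we compute the correction term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines when the conductor--discriminant formula for curves remains true over an imperfect residue field. Such residue fields appear as soon as one studies a family of curves over a base of dimension at least two, at the generic points of the discriminant divisor. The classical Swan conductor is then unavailable, and its place is taken by the logarithmic Swan conductor of Abbes and Saito \cite{AS}.

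Fix a complete discrete valuation ring $R$ with fraction field $K$, valuation $v$ and separably closed residue field $k$ of characteristic $p>0$. Let $C/K$ be a smooth projective geometrically connected curve of genus $g\ge1$, and let $X/R$ be a regular model. We write $\Sw(C)$ for the Swan conductor of $H^1(C_{K^{\rm sep}},\Q_\ell)$, where $\ell\ne p$, and $\disc(X)$ for the valuation of Deligne's discriminant. The formula in question is
\begin{equation}\label{star}
\disc(X)=\Sw(C)+\nu(X).\tag{$\star$}
\end{equation}
Here $\nu(X)$ is the Euler number of the special fibre minus that of $C$, with points and components counted with their degrees (Definition \ref{def:nu}). The validity of \eqref{star} does not depend on the choice of $X$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item Suppose that $g\ge2$ and $2g<p(p-1)$. Then \eqref{star} holds if $2g\ne(p-1)(p-2)$. It also holds if $C$ has a closed point of degree prime to $p$.
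\item Suppose that $g\ge2$, and that $2g\ge p(p-1)$ or $2g=(p-1)(p-2)$. If $[k:k^p]\ge p^2$, then \eqref{star} fails for some curve of genus $g$ over $k((\pi))$.
\item Let $E/K$ be an elliptic curve with minimal regular model $X$. Then
\[
v(\Delta_{\min})=\Sw(E)+\nu(X),
\]
unless $p=2$ and $E$ is exceptional in the sense of Definition \ref{def:exc}. In the exceptional case the left-hand side exceeds the right-hand side by the positive number $2\mu/e$ of that definition.
\end{enumerate}
\end{theorem}

Parts (1) and (3) hold in both equal and mixed characteristic. Wild ramification occurs in every genus with $2g\ge p-1$, so most of the range in (1) is wild. For small primes, the genera $g\ge2$ in which \eqref{star} always holds are as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
p&2&3&5&7\\ \hline
g&\text{none}&2&2\le g\le9,\ g\ne6&2\le g\le20,\ g\ne15\\ \hline
\end{array}
\]

For perfect $k$, formula \eqref{star} is Saito's theorem \cite{Sa88}, which builds on Bloch's conductor formula \cite{Bl} and contains Ogg's formula \cite{Ogg}. The extension of Bloch's formula to higher dimensions by Kato and Saito \cite{KS} also assumes that $k$ is perfect. For imperfect $k$, Szydlo \cite{Sz} classified the special fibres of elliptic curves, and Lorenzini \cite{Lo} studied the inseparable extensions that occur in special fibres of any genus. We know of no earlier conductor--discriminant formula in this setting, even for elliptic curves. We do not obtain a corrected formula for all curves in the range of (2).

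The main ingredients are:
\begin{itemize}
\item a reduction to models with reduced special fibre that preserves the wild ramification (Theorem \ref{thm:pss});
\item a criterion for \eqref{star}, valid in every genus, that involves only the special fibre (Theorem \ref{thm:crit});
\item a lower bound for the genus of a special fibre that violates the criterion (Proposition \ref{prop:genus}).
\end{itemize}
We now explain the terms in Theorem \ref{thm:main}, state the criterion, and give some examples.

\subsection{Euler numbers}

A regular model is an \emph{SNC model} if the reduced components of its special fibre are regular, and wherever components meet there are exactly two of them and their local equations generate the maximal ideal. We call these points \emph{nodes}. The components need not be smooth or geometrically reduced, and the nodes need not be rational.

\begin{defn}\label{def:nu}
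For an SNC model $X$ set
\[
\nu(X)=\sum_{\Gamma}2\chi(\cO_\Gamma)-\sum_{x}\deg x-(2-2g),
\]
where $\Gamma$ runs over the reduced components and $x$ over the nodes. Euler characteristics and degrees are taken over $k$. For any regular model $X$, choose a sequence of blow-ups $X'\to X$ at closed points $x_i$ with $X'$ an SNC model, and set $\nu(X)=\nu(X')-\sum\deg x_i$.
\end{defn}

This is independent of the choices by Lemma \ref{lem:w}. When $k$ is perfect, $\nu(X)=\chi_\ell(X_k)-(2-2g)$, where $\chi_\ell$ is the $\ell$-adic Euler characteristic.

\subsection{Pseudo-semistable models}

We call an SNC model \emph{pseudo-semistable} if its special fibre is reduced. For $e\ge1$, let $R_e$ be the completed strict henselisation of
\[
R[t,\tau^{\pm1}]/(\tau t^e-\pi)
\]
at the prime $(t)$, and let $K_e$ be its fraction field. Passing to $K_e$ multiplies the Swan conductor by $e$, even when $p\mid e$. On the other hand, every curve acquires a pseudo-semistable model over some $K_e$. The wild ramification is then recorded by inseparability in the special fibre.

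\begin{theorem}[see Theorem \ref{thm:crit}]
Formula \eqref{star} holds for a pseudo-semistable model if the residue field of each node is a simple extension of $k$, and each component is either smooth over a simple extension of $k$, or geometrically reduced with only planar geometric singularities.
\end{theorem}

\subsection{Exceptional elliptic curves}

\begin{defn}\label{def:exc}
Let $p=2$. A Weierstrass equation $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$ is \emph{exceptional} if there is an integer $h\ge1$ with
\[
v(a_1)>0,\qquad v(a_2)=0,\qquad v(a_3)>h,\qquad v(a_4)>h,\qquad v(a_6)=2h,
\]
and the residues $u_1$ of $a_2$ and $u_2$ of $a_6/\pi^{2h}$ satisfy $[k^2(u_1,u_2):k^2]=4$. We then set
\[
\mu=\min\{v(2),\ v(a_1),\ v(a_3)-h,\ v(a_4)-h,\ h\}.
\]
Given $E/K$, fix a common multiple $e$ of the multiplicities in an SNC model. We call $E$ \emph{exceptional} if it has an exceptional equation over $K_e$. In this case $\mu$ is computed with the normalised valuation of $K_e$.
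\end{defn}

Theorem \ref{thm:main}(3) shows that neither this property nor the number $\mu/e$ depends on the choices made.

\subsection{Examples and applications}

\begin{example}[A wild curve with regular special fibre]
Let $p=3$, let $K$ have characteristic $0$, and let $u$ be a unit whose residue is not a cube. The special fibre of $E:y^2=x^3-u$ is a regular cubic, so $\nu=0$. Hence $\Sw(E)=v(\Delta)=3v(3)$.
\end{example}

\begin{example}[Failure of Ogg's formula]
Let $K=k((\pi))$ with $p=2$, let $u\in k\setminus k^2$, and consider $E:y^2+\pi y=x^3+ux^2+\pi$. This model is regular and $v(\Delta)=4$. One blow-up gives an SNC model with two rational components, of multiplicities $1$ and $2$, meeting in a node of degree $2$. So the Weierstrass model has $\nu=1$. Over $K_2$ the equation is exceptional with $h=\mu=1$, and therefore $\Sw(E)=2$ rather than $3$.
\end{example}

\begin{example}[A Noether formula over higher-dimensional bases]
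Let $f:\cX\to B$ be a flat projective morphism of smooth varieties in characteristic $p$, whose generic fibre is a smooth geometrically connected curve satisfying the hypotheses of Theorem \ref{thm:main}(1). For instance, it can be any curve of genus $2$ when $p\ne2$. Applying \eqref{star} at the generic point of each prime divisor $D\subset B$ gives
\[
12\,c_1(\det Rf_*\omega)-c_1\langle\omega,\omega\rangle=\sum_D(\Sw_D+\nu_D)\,[D]\qquad\text{in }\operatorname{Pic}B.
\]
\end{example}

\subsection{Outline of the paper}

In \S\ref{s:disc} we reduce \eqref{star} to pseudo-semistable models. In \S\ref{s:swan} we prove the criterion by transferring the problem to a perfect residue field. In \S\ref{s:genus} we verify the criterion in small genus, and in \S\ref{s:ell} we treat elliptic curves. The counterexamples are constructed in \S\ref{s:counter}, and Theorem \ref{thm:main} is deduced in \S\ref{s:proof}.

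\subsection{Notation, terminology and conventions}

Throughout, $\pi$ is a uniformiser of $R$ and $\bar k$ is an algebraic closure of $k$. A \emph{model} is a flat projective $R$-scheme with generic fibre $C$ that is a local complete intersection, and $\omega$ is its relative dualising sheaf. Intersection numbers are taken over $k$. Since $k$ is separably closed, every finite extension of $k$ has degree a power of $p$. All our invariants are unchanged by completion and by unramified extension, so the hypotheses on $R$ are no restriction.

\section{Discriminants and pseudo-semistable models}\label{s:disc}

In this section we show that $\disc(X)-\nu(X)$ depends only on $C$, and that it is multiplied by $e$ over $K_e$.

For a model $X$, put $\lambda=\det R\Gamma(X,\omega)\cong\det R\Gamma(X,\cO_X)$. Over $K$ there is a canonical isomorphism $\langle\omega,\omega\rangle\to\lambda^{\otimes12}$, which is defined for all smooth families of curves \cite{De}. Its order of vanishing with respect to the lattices given by $X$ is $\disc(X)$. We use the following standard properties.
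\begin{itemize}
\item[(D1)] Base change of $X$ multiplies $\disc(X)$ by the ramification index.
\item[(D2)] The minimal resolution of a rational double point does not change $\disc$. Blowing up a closed point $x$ of a regular model increases it by $\deg x$.
\item[(D3)] For a Weierstrass model or a plane model, $\disc(X)$ is the valuation of the discriminant of the equation (see \cite{Er}). For the minimal regular model of an elliptic curve it is $v(\Delta_{\min})$, by (D2) and \cite[\S9.4]{Liu}.
\item[(D4)] (Saito \cite[Thm.~1]{Sa88}.) If $k$ is algebraically closed and $X$ is regular, then
\[
\disc(X)=\Sw(C)+\chi_\ell(X_k)-(2-2g).
\]
\end{itemize}

\begin{lemma}\label{lem:w}
The integer $w(C/K)=\disc(X)-\nu(X)$ is the same for all regular models $X$.
\end{lemma}

\begin{proof}
Blowing up a closed point $x$ of an SNC model gives an SNC model. It has one more component $\P^1_{\kappa(x)}$, and the total degree of its nodes is larger by $\deg x$. So $\nu$ increases by $\deg x$, as does $\disc$. Any two regular models are dominated by a common SNC model through such blow-ups.
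\end{proof}

Let $X$ be an SNC model with special fibre $F=\sum m_i\Gamma_i$. Put $G=\sum\Gamma_i$, and let $N$ be the total degree of the nodes. We have $\sum\Gamma_i^2=G^2-2N$, so adjunction gives
\begin{equation}\label{eq:nu}
\nu(X)=N-G^2+\omega\cdot(F-G).
\end{equation}
In particular, $\nu(X)=N$ if $X$ is pseudo-semistable.

\begin{theorem}\label{thm:pss}
Let $e$ be a common multiple of the $m_i$. Then the minimal regular model of $C/K_e$ is pseudo-semistable, and $w(C/K_e)=e\,w(C/K)$.
\end{theorem}

The calculation below is the analogue of the one for tame base change; compare \cite{EHN}.

\begin{proof}
\emph{The normalised base change.} Let $X_e$ be the normalisation of $X\otimes R_e$. Give each scheme the log structure of its special fibre. Then $X$ is log regular, and $R[t,\tau^{\pm1}]/(\tau t^e-\pi)$ is log smooth over $R$. By \cite[Thms.~4.1 and 8.2]{Ka94} the saturated fibre product is log regular, hence normal, so it computes $X_e$.

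Near a node $x$, write $\pi=U\xi^a\eta^b$ with $U$ a unit, and put $c=\gcd(a,b)$. Then $X_e$ is obtained by adjoining the monomials $\xi^i\eta^jt^l$ on which the two linear forms
\[
ei/a+l\qquad\text{and}\qquad ej/b+l
\]
are non-negative. Both forms vanish exactly on the powers of $\sigma=\xi^{a/c}\eta^{b/c}t^{-e/c}$, and $\sigma^c=\tau/U$. Together they map the group of monomials onto the lattice of pairs of integers that are congruent modulo $r=ec/ab$, and they send $t$ to $(1,1)$. So the monoid is generated by $\sigma^{\pm1}$, $t$ and two elements $\xi_1,\eta_1$ with $\xi_1\eta_1=t^r$.

Hence the points of $X_e$ over $x$ have type $A_{r-1}$, and their degrees add up to $c\deg x$. The same description with $\eta$ omitted shows that elsewhere the special fibre of $X_e$ is reduced and regular. The minimal resolution $\tilde X_e$ is therefore pseudo-semistable, and
\begin{equation}\label{eq:theta}
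\nu(\tilde X_e)=e\Theta,\qquad\text{where}\quad\Theta=\sum_x\frac{\gcd(a,b)^2}{ab}\deg x.
\end{equation}
In a reduced fibre, an exceptional curve meets the rest of the fibre in a single node, which is rational over its field of constants. Contracting it leaves the model pseudo-semistable. This proves the first claim.

\emph{The discriminant.} Put $D_l=\lfloor lF/e\rfloor$. Before localising in $\tau$, the description above reads
\[
\cO_{X_e}=\bigoplus_{l=0}^{e-1}t^l\,\cO_X(D_l)[\tau^{\pm1}].
\]
Since $m_i\mid e$, we have $D_l+D_{e-1-l}=F-G$. Pair the summands by taking the coefficient of $t^{e-1}$ in a product. Duality for finite morphisms then shows that the dualising sheaf of $X_e$ is the pull-back of $\omega(G-F)$.

Compare the lattices attached to $X_e$ and to $X\otimes R_e$. The degree of $\lambda$ changes by
\[
\sum_l\chi(\cO_X(D_l)/\cO_X)=\tfrac12\sum_l(D_l^2-\omega\cdot D_l),
\]
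and the degree of $\langle\omega,\omega\rangle$ changes by $e\,(G^2-2\,\omega\cdot(F-G))$. Now $\frac1e\sum D_l=\frac12(F-G)$. Also $F$ is numerically trivial on vertical divisors, and the fractional parts satisfy $\int_0^1\{as\}\{bs\}\,ds=\frac14+\frac{\gcd(a,b)^2}{12ab}$. Hence
\[
\frac1e\sum_lD_l^2=\int_0^1\Bigl(\sum_i\{m_is\}\Gamma_i\Bigr)^2ds
=\frac{G^2}4+\frac{G^2-2N}{12}+\frac\Theta6.
\]
By (D1), (D2) and \eqref{eq:nu},
\[
\tfrac1e\disc(\tilde X_e)-\disc(X)=G^2-N+\Theta-\omega\cdot(F-G)=\Theta-\nu(X).
\]
Together with \eqref{eq:theta}, this gives $w(C/K_e)=e\,w(C/K)$.
\end{proof}

\section{Swan conductors}\label{s:swan}

In this section we compute $\Sw(C)$ on an extension with perfect residue field. The idea of using a generic extension of this kind is due to Borger \cite{Bo}. Combining it with a large tame extension to reach the logarithmic conductor is a device used by Xiao \cite{Xi}.

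Abbes and Saito define a non-logarithmic filtration $G^r$ and a logarithmic filtration $G^r_{\log}$ of the absolute Galois group. The Swan conductor of a representation is the sum of its logarithmic slopes, with multiplicity. We use the following facts.
\begin{itemize}
\item[(S1)] An extension of ramification index $e$ multiplies logarithmic slopes by at most $e$. It multiplies them by exactly $e$ if it is tame or, more generally, log smooth (\cite[Prop.~3.15]{AS}, \cite[Introduction]{Sa20}).
\item[(S2)] We have $G^{r+1}\subset G^r_{\log}\subset G^r$, and $G^{r+1}=G^r_{\log}$ is the classical filtration when $k$ is perfect \cite[Props.~3.7 and 3.15]{AS}.
\item[(S3)] There is an extension $R'/R$ of ramification index $1$, with $R'$ complete and with algebraically closed residue field $k'$, that preserves non-logarithmic slopes and for which the map of cotangent homology groups
\[
H_1(L_{\bar k/R})\longrightarrow H_1(L_{k'/R'})=\fm_{R'}/\fm_{R'}^2
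\]
is injective \cite[Def.~2.1, Prop.~2.2, Thm.~2.3, Prop.~2.5]{Sa20}.
\end{itemize}
By (S1) and Theorem \ref{thm:pss}, for $e$ as in that theorem,
\begin{equation}\label{eq:scale}
w(C/K_e)-\Sw(C/K_e)=e\,\bigl(w(C/K)-\Sw(C/K)\bigr).
\end{equation}

For $n\ge3$ prime to $p$, let $R^{(n)}$ be the ring obtained by applying (S3) to $R[\pi^{1/n}]$. We denote its fraction field by $K^{(n)}$, its residue field by $k'$, and a uniformiser by $\varpi$. By (S1)--(S3),
\begin{equation}\label{eq:lim}
\Sw(C/K^{(n)})=n\Sw(C/K)+O(1)\qquad\text{as }n\to\infty.
\end{equation}

\begin{lemma}\label{lem:generic}
Let $Q$ be smooth over $R[\pi^{1/n}]$, and let $z$ be a closed point of its special fibre. Suppose that $P_1,\dots,P_r$ are part of a regular system of parameters at $z$, and that their relative differentials vanish at $z$. Let $z'\in Q(R^{(n)})$ reduce to $z$. Then the residues of $P_1(z')/\varpi,\dots,P_r(z')/\varpi$ are linearly independent over $\bar k$.
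\end{lemma}

\begin{proof}
Put $S=R[\pi^{1/n}]$ and $\kappa=\kappa(z)$. As $Q$ is smooth,
\[
H_1(L_{\kappa/S})=\ker(\fm_z/\fm_z^2\to\Omega_{Q/S}\otimes\kappa),
\]
so the $P_i$ define linearly independent classes in this group. They remain independent in $H_1(L_{\bar k/S})$, because $H_2(L_{\bar k/\kappa})=0$. Their images in $(\varpi)/(\varpi^2)$ are the $P_i(z')$, and the claim follows from (S3).
\end{proof}

\begin{theorem}\label{thm:crit}
Let $X$ be a pseudo-semistable model such that
\begin{itemize}
\item[(a)] the residue field of each node is a simple extension of $k$, and
\item[(b)] each component $\Gamma$ is either smooth over $k_\Gamma=H^0(\Gamma,\cO_\Gamma)$ with $k_\Gamma/k$ simple, or is geometrically reduced with $\dim\Omega_{\Gamma/k}\otimes\kappa(z)\le2$ for all $z\in\Gamma$.
\end{itemize}
Then \eqref{star} holds.
\end{theorem}

\begin{proof}
We claim that $X'=X\otimes R^{(n)}$ has a singularity of type $A_{n\deg x-1}$ over each node $x$, and is regular elsewhere.

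Let $z'$ be a closed point of $X'$ with image $z\in X$, and write $\cO'=\cO_{X',z'}$. Note that $z$ may be a generic point of the special fibre. We may assume that $X$ is not smooth at $z$. If $q>1$ is a power of $p$, and the residue of $u\in R$ is not a $p$-th power, then Lemma \ref{lem:generic} applied to $T^q-u$ gives
\begin{equation}\label{eq:u}
u=u_0^q+\varpi\cdot(\text{unit}),\qquad u_0\in R^{(n)}.
\end{equation}

\emph{Case 1: $z$ is not a node, and lies on a geometrically reduced component.} Then $z$ is closed. The scheme $X\otimes R[\pi^{1/n}]$ is regular at $z$, because its special fibre is. By (b) it is locally a hypersurface $P=0$ in a smooth scheme. Lemma \ref{lem:generic} applies to $P$ and shows that $P\notin\fm_{z'}^2$. So $\cO'$ is regular.

\emph{Case 2: $z$ is not a node, and lies on a component $\Gamma$ that is smooth over $k_\Gamma\ne k$.} Write $k_\Gamma=k(\bar u^{1/q})$ as above, and lift $\bar u^{1/q}$ to $s\in\cO_{X,z}$. Then $s^q-u$ is divisible by $\pi$. Put $\sigma=s-u_0$. Both $\pi$ and $p$ are divisible by $\varpi^n$, so \eqref{eq:u} gives $\sigma^q=\varpi\cdot(\text{unit})$ in $\cO'$. Therefore $\cO'/(\sigma)$ is a local ring of the smooth curve $\Gamma\otimes_{k_\Gamma}k'$, and $\cO'$ is regular.

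\emph{Case 3: $z$ is a node of degree $q$.} Write $\pi=\xi\eta$, where $\xi,\eta$ generate $\fm_z$. If $q=1$ the claim is clear. Otherwise write $\kappa(z)=k(\bar u^{1/q})$, and define $s$ and $\sigma$ as before. This time $a=s^q-u$ lies in $(\xi,\eta)$, and
\[
\sigma^q-a=\varpi\cdot(\text{unit}).
\]
So the maximal ideal of $\cO'$ is generated by $\xi,\eta,\sigma$, and these satisfy
\[
\xi\eta=(\text{unit})\cdot(\sigma^q-a)^n.
\]
Give $\sigma$ weight $1$, and $\xi,\eta$ weight $nq/2>q$. The part of lowest weight in this relation is $\xi\eta-(\text{unit})\,\sigma^{nq}$. The relation thus defines a singularity of type $A_{nq-1}$ in a regular local ring of dimension $3$. As this singularity is a domain of dimension $2$, its completion is that of $\cO'$. This proves the claim.

Let $\tilde X'$ be the minimal resolution of $X'$. Then $\disc(\tilde X')=n\disc(X)$ by (D1) and (D2). Moreover,
\[
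\chi_\ell(\tilde X'_{k'})=\chi_\ell(X_{\bar k})+\sum_x(n\deg x-1)=n\,\nu(X)+O(1).
\]
So (D4) gives $\Sw(C/K^{(n)})=n\,w(C/K)+O(1)$. Divide by $n$ and use \eqref{eq:lim}.
\end{proof}

\section{Special fibres in small genus}\label{s:genus}

In this section $p$ is odd. We show that the hypotheses of Theorem \ref{thm:crit} can only fail when the genus is large. The first step is a refinement of Tate's genus change theorem \cite{Ta52}.

\begin{lemma}\label{lem:curves}
Let $\Gamma$ be a regular projective curve over $k$ with $H^0(\cO_\Gamma)=k$, and let $\gamma=h^1(\cO_\Gamma)$.
\begin{enumerate}
\item If $\Gamma$ is not geometrically reduced, then $2\gamma-2$ is a multiple of $p$ and is at least $p(p-3)$.
\item If $\Gamma$ is geometrically reduced and $\dim\Omega_{\Gamma/k}\otimes\kappa(z)=1+c$ for some closed point $z$, then $2\gamma\ge(p-1)\,c\,p^{c-1}$.
\end{enumerate}
In particular, $2\gamma-2\ge p-3$ whenever $\Gamma$ is not smooth.
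\end{lemma}

\begin{proof}
Descend $\Gamma$, and the subscheme $z$, to a finitely generated subfield of $k$. Regularity descends, so we may replace $k$ by this subfield.

(1) Let $L=k^{1/p}$, let $Y$ be the normalisation of $(\Gamma_L)_{\rm red}$, and let $\phi:Y\to\Gamma$ be the natural map. By Ji and Waldron \cite[Thm.~1.1]{JW},
\[
\phi^*K_\Gamma\sim K_Y+(p-1)D
\]
with $D$ effective, and $D\ne0$ because $\Gamma_L$ is not reduced. Taking degrees over the field of constants of $Y$ shows that $\deg_L\phi^*K_\Gamma\ge p-3$. Finally, $2\gamma-2$ is this degree times the multiplicity of $\Gamma_L$, which is a non-trivial power of $p$.

(2) Let $T$ be the torsion subsheaf of $\Omega_{\Gamma/k}$. Since $\det\Omega_{\Gamma/k}=\omega_\Gamma$, the line bundle $\mathcal F=\Omega_{\Gamma/k}^\vee$ has degree $\dim_kT-(2\gamma-2)$. It is a foliation, whose quotient is the normalisation $\Gamma_1$ of the Frobenius twist $\Gamma^{(p)}$. Let $\gamma_1\ge0$ be the genus of $\Gamma_1$. The map $\Gamma\to\Gamma_1$ has degree $p$, and $\omega_{\Gamma/\Gamma_1}=\mathcal F^{\otimes(p-1)}$ by \cite[Cor.~3.4]{Ek}. Taking degrees,
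\[
p\,(2\gamma-2\gamma_1)=(p-1)\dim_kT.
\]
The module $T_z$ needs $c$ generators. As $\Gamma$ is regular, $\dim\Omega_{\kappa(z)/k}\ge c$, and so $\deg z\ge p^c$. Hence $\dim_kT\ge cp^c$.
\end{proof}

\begin{proposition}\label{prop:genus}
Suppose that $C$ satisfies the hypotheses of Theorem \ref{thm:main}(1), and that its minimal regular model $X$ is pseudo-semistable. Then $X$ satisfies conditions (a) and (b) of Theorem \ref{thm:crit}.
\end{proposition}

\begin{proof}
For a component $\Gamma$, let $d=[k_\Gamma:k]$, and let $\gamma$ be its genus over $k_\Gamma$. Then
\[
\omega\cdot\Gamma=d\,(2\gamma-2)+\sum_{x\in\Gamma}\deg x,
\]
where the sum is over nodes. Each $\deg x$ is a power of $p$ and is divisible by $d$. By minimality the numbers $\omega\cdot\Gamma$ are non-negative, and their sum is
\begin{equation}\label{eq:budget}
2g-2<p^2-p-2.
\end{equation}

Call $\Gamma$ \emph{principal} if $\omega\cdot\Gamma>0$. There is at least one such component, since $g\ge2$. Any other component has $\gamma=0$ and, as $p$ is odd, exactly two nodes, both of degree $d$. So each node belongs to a chain of nodes of equal degree, linked by non-principal components, whose two ends lie on principal components.

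If a principal component carries a node of degree $q\ge p$, then
\begin{equation}\label{eq:end}
\omega\cdot\Gamma\ge q\,(p-2)/p.
\end{equation}
Indeed, if $d=q$ then $\omega\cdot\Gamma$ is a positive multiple of $q$. Otherwise $\omega\cdot\Gamma\ge q-2d\ge q-2q/p$.

\emph{Nodes.} Suppose that some chain has degree $q\ge p^2$. If its ends lie on different components, these contribute at least $2p(p-2)$ by \eqref{eq:end}. If they lie on the same component, the same argument shows that it contributes at least $\min(q,2q-2q/p)\ge p^2$. Both contradict \eqref{eq:budget}. So every node has degree $1$ or $p$, which proves (a).

\emph{Components.} A component with $d\ge p^2$ would have no nodes, so $2g-2$ would be a positive multiple of $p^2$. Hence $d\in\{1,p\}$.

Suppose that either $d=p$ and $\Gamma$ is not smooth over $k_\Gamma$, or $d=1$ and $\Gamma$ is not geometrically reduced. By Lemma \ref{lem:curves}, $d(2\gamma-2)$ is an even multiple of $p$ and is at least $p(p-3)$. Moreover $\Gamma$ has no $k$-rational point, since a regular curve is smooth at such a point. There are three possibilities.
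\begin{itemize}
\item $\Gamma$ has at least two nodes. Then $\omega\cdot\Gamma\ge p(p-3)+2p$, contradicting \eqref{eq:budget}.
\item $\Gamma$ has one node. The other end of its chain lies on a different principal component. So $2g-2\ge p(p-3)+p+(p-2)$ by \eqref{eq:end}, again contradicting \eqref{eq:budget}.
\item $\Gamma$ is the whole special fibre. Then \eqref{eq:budget} forces $2g-2=p(p-3)$, that is, $2g=(p-1)(p-2)$. Also, the degree of every closed point of $\Gamma$, and hence of $C$, is divisible by $p$. This is excluded by hypothesis.
\end{itemize}

Finally, let $\Gamma$ be geometrically reduced. If $\dim\Omega_{\Gamma/k}\otimes\kappa(z)\ge3$ for some $z$, then Lemma \ref{lem:curves}(2) gives $\omega\cdot\Gamma\ge2p(p-1)-2$, contradicting \eqref{eq:budget}. This proves (b).
\end{proof}

\section{Elliptic curves}\label{s:ell}

In this section we show that exceptional equations are the only obstruction to applying Theorem \ref{thm:crit} to an elliptic curve, and we compute their Swan conductors. The special fibres that appear are among those found by Szydlo \cite{Sz}.

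We begin with a blow-up calculation. Suppose that $p=2$, that $\pi\mid a_1$, and that the residue $u_1$ of $a_2$ is not a square. Suppose also that
\[
a_3=\pi^hA_3,\qquad a_4=\pi^hA_4,\qquad a_6=\pi^{2h}A_6,
\]
with $h\ge1$ and $A_i\in R$. Blow up the origin of the special fibre $h$ times, each time substituting $(\pi x,\pi y)$ for $(x,y)$. These blow-ups are crepant. The resulting model $W_h$ has reduced special fibre, a chain made up of $\P^1_k$, then $h-1$ copies of $\P^1_{k(\sqrt{u_1})}$, and finally the conic
\[
Q:\ y^2+\bar A_3y=u_1x^2+\bar A_4x+\bar A_6.
\]
Consecutive components meet in a node of degree $2$. The conic is smooth unless $\bar A_3=\bar A_4=0$. In that case it is regular if and only if $\bar A_6\notin k^2(u_1)$.

\begin{proposition}\label{prop:ell}
Suppose that the minimal regular model $X$ of an elliptic curve $E/K$ is pseudo-semistable. Then either $X$ satisfies the hypotheses of Theorem \ref{thm:crit}, or $p=2$ and $E$ has an exceptional equation over $K$.
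\end{proposition}

\begin{proof}
If $X_k$ is irreducible, it is a geometrically integral plane cubic and we are done. Otherwise, $\omega\cdot\Gamma=0$ shows that every component has genus $0$ and has nodes of total degree $2[k_\Gamma:k]$. The component $\Gamma_0$ meeting the zero section is $\P^1_k$. If it has two rational nodes, then by connectedness so does every component, and $X$ is semistable.

In the remaining case $p=2$ and $\Gamma_0$ has a single node, of degree $2$. Now $\Gamma_0$ is the normalisation of the reduction of a minimal Weierstrass equation. This cubic therefore has a rational singular point, which we move to the origin, and its tangent directions there are not rational. As $k$ is separably closed, this means that $\pi\mid a_1$ and that $\bar a_2$ is not a square.

Translate $x$ and $y$ so as to make $h$ maximal. This is possible because $2h\le v(\Delta)$, and $h\ge1$ because the Weierstrass model is not regular.

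Suppose that $Q$ is not regular. Then it has a rational singular point. After moving this point to the origin we have $v(a_3),v(a_4)>h$, and $v(a_6)=2h+1$ by maximality. So $W_h$ is regular and equals $X$, although $Q$ is not regular. This contradicts the hypothesis.

Hence $Q$ is regular and $X=W_h$. If $Q$ is smooth, the hypotheses of Theorem \ref{thm:crit} hold. If not, the equation is exceptional.
\end{proof}

\begin{proposition}\label{prop:exc}
For an exceptional equation, $w(E/K)=v(\Delta)-2h$ and $\Sw(E)=v(\Delta)-2h-2\mu$.
\end{proposition}

\begin{proof}
The model $W_h$ is pseudo-semistable, with $\disc(W_h)=v(\Delta)$ and with $h$ nodes of degree $2$. This gives the first formula.

For the second, we run Tate's algorithm \cite{Ta75} over $K^{(n)}$, whose normalised valuation we denote by $v'$. Put $x=\pi^hX$ and $y=\pi^hY$, so that the equation becomes
\[
P=Y^2+a_1XY+A_3Y-\pi^hX^3-a_2X^2-A_4X-A_6=0.
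\]
By Lemma \ref{lem:generic} we can write $a_2=s_1^2+\varpi\xi_1$ and $A_6=s_2^2+\varpi\xi_2$, where $\bar\xi_1,\bar\xi_2$ are linearly independent over $\bar k$. Choose $X_0\in R^{(n)}$ with $\bar\xi_1\bar X_0^2=\bar\xi_2$, and put $Y_0=s_1X_0+s_2$. Then $\bar X_0$ is transcendental over $\bar k$, and $v'(P(X_0,Y_0))\ge2$.

Move the point $(\pi^hX_0,\pi^hY_0)$ to the origin, and replace $y$ by $y+s_1x$. The new coefficients satisfy
\[
v'(a_1')\ge n,\qquad v'(a_2')=1,\qquad v'(a_3'),\,v'(a_4')\ge n(h+1),\qquad v'(a_6')\ge2nh+2.
\]
So the equation is minimal over $K^{(n)}$, of Kodaira type ${\rm I}_M^*$ for some $M$.

The subprocedure that determines $M$ translates $x$ and $y$ repeatedly. By the bounds above, all these translations are divisible by $\varpi^{nh+1}$. The subprocedure stops with
\[
\min\{v'(a_3'),v'(a_4')\}\in\{(M+3)/2,\ (M+4)/2\}.
\]
At that stage $a_3'$ and $a_4'$ generate the same ideal as $\pi^hP_X$ and $\pi^hP_Y$, evaluated at a point congruent to $(X_0,Y_0)$ modulo $\varpi$.

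Let $c_0,c_1,c_3,c_4,c\in k$ be the residues of $2,a_1,A_3,A_4,\pi^h$ divided by $\pi^\mu$. They are not all zero. At the point in question, the residues of $P_Y/\pi^\mu$ and $P_X/\pi^\mu$ are
\begin{gather*}
(c_0\sqrt{u_1}+c_1)\bar X_0+(c_0\sqrt{u_2}+c_3),\\
c\bar X_0^2+(c_1\sqrt{u_1}+c_0u_1)\bar X_0+(c_1\sqrt{u_2}+c_4).
\end{gather*}
Recall that $\bar X_0$ is transcendental and $\sqrt{u_1}\notin k$. If the first residue vanishes, then $c_0=c_1=c_3=0$, and the second is then non-zero. Hence $M=2n(h+\mu)+O(1)$.

Ogg's formula over $K^{(n)}$ reads $n\,v(\Delta)=\Sw(E/K^{(n)})+M+6$. Divide by $n$ and use \eqref{eq:lim}.
\end{proof}

\section{Counterexamples}\label{s:counter}

In this section $R=k[[\pi]]$, and $u_1,u_2\in k$ satisfy $[k^p(u_1,u_2):k^p]=p^2$. We write $\cL(f)$ for the Artin--Schreier character, or sheaf, attached to $f$. If $u\in k\setminus k^p$ and $i\ge1$, then $\cL(u/\pi^{pi})$ has logarithmic slope $pi$ (\cite{Ka89}, \cite[\S9]{AS09}).

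\subsection{Plane curves of degree $p$}

\begin{proposition}\label{prop:fermat}
For odd $p$, the plane model
\[
X:\ x^p-\pi^{p-1}xz^{p-1}+u_1y^p+\pi y^{p-1}z+u_2z^p=0
\]
has smooth generic fibre of genus $(p-1)(p-2)/2$, and $w-\Sw=p(p-1)$.
\end{proposition}

\begin{proof}
The special fibre $x^p+u_1y^p+u_2z^p=0$ is regular. So $X$ is an SNC model with $\nu(X)=0$.

Let $\theta^p-\theta=-u_2/\pi^p$. The substitution $x=\pi(x_1+\theta z)$, $y=\pi y_1$ turns the equation into $\pi^p$ times
\[
x_1^p-x_1z^{p-1}+u_1y_1^p+y_1^{p-1}z,
\]
which defines a smooth curve over $k$. Thus $C$ is a twist of this curve by means of the automorphism $x_1\mapsto x_1+z$. The quotient by this automorphism is $\P^1$, so it has no invariants on $H^1$. All slopes are therefore equal to $p$, and $\Sw(C)=p(p-1)(p-2)$.

The discriminant of a ternary form of degree $p$ has degree $3(p-1)^2$ and weight $p(p-1)^2$. Our substitution has determinant $\pi^2$, so by (D3)
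\[
\disc(X)=3p(p-1)^2-2p(p-1)^2=p(p-1)^2.\qedhere
\]
\end{proof}

\subsection{Covers with two independent slopes}

Put $m=2$ if $p$ is odd and $m=3$ if $p=2$, and let $g_0=p(p-1)(m-1)/2$. So $g_0=p(p-1)/2$ for odd $p$, and $g_0=2$ for $p=2$. For $i,j\ge1$, let $C_{ij}$ be the projective curve with affine equations
\[
x^p-\alpha x=y^m+u_2,\qquad s^p-\beta s=y+u_1,
\]
where $\alpha=\pi^{(p-1)i}$ and $\beta=\pi^{(p-1)j}$.

\begin{proposition}\label{prop:two}
The curve $C_{ij}$ is smooth of genus $g_0$, and has a pseudo-semistable model whose special fibre has a smooth rational point. The function $(i,j)\mapsto w(C_{ij}/K)$ is linear, whereas
\[
\Sw(C_{ij})=p(p-1)(m-1)\,\bigl(i+(p-1)\max(i,j)\bigr).
\]
In particular, \eqref{star} fails for some $C_{ij}$.
\end{proposition}

\begin{proof}
\emph{A family of models.} Regard $\alpha$ and $\beta$ as variables, and put $B=\Spec k[\alpha,\beta]$. Let $T\to B$ be the curve $x^p-\alpha x=y^m+u_2$, completed by a section $\infty$ along which it is smooth. A local parameter along $\infty$ is $z=x^{(p-1)/2}/y$ for odd $p$, and $z=y/x$ for $p=2$. In both cases the equation of $T$ shows that $\eta=y-z^{-p}$ is regular and vanishes along $\infty$.

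Let $W$ be the blow-up of $T$ along $\infty\cap\{\beta=0\}$, and put $r=\beta/z$. We define a finite flat cover $\cX\to W$ of degree $p$. Over $T\setminus\infty$ it is given by $s^p-\beta s=y+u_1$. Over a neighbourhood of $\infty$ we put $s_1=s-1/z$, so that the equation becomes
\[
s_1^p-\beta s_1=u_1+\eta+r.
\]
The right-hand side is a morphism to $\P^1_B$, and we let $\cX$ be the pull-back of the cover $s_1\mapsto s_1^p-\beta s_1$ of $\P^1_B$. This morphism is \'etale where $r=\infty$, so $\cX$ is smooth over $B$ there.

Thus $\cX\to B$ is a flat projective local complete intersection, and it is smooth over $\alpha\beta\ne0$. On a smooth fibre, the cover of $T$ has one ramification point, with different exponent $2(p-1)$. So its genus is $p$ times that of $T$, which gives $g_0$.

The fibre over $\alpha=\beta=0$ has two components. One has affine part $x^p=(s^p-u_1)^m+u_2$, which is regular because $u_2\notin k^p(u_1)$. The other is the smooth rational curve $s_1^p=u_1+r$. They meet at the point $z=r=0$, which has residue field $k(u_1^{1/p})$, and both are regular there.

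After pulling back to $R$, the only possible singularity is at this point, and it is given by $zr=\pi^{(p-1)j}$. Its minimal resolution is pseudo-semistable, with $\nu=p(p-1)j$.

\emph{The discriminant.} The line bundles $\lambda$ and $\langle\omega,\omega\rangle$ of $\cX/B$ are trivial. Deligne's isomorphism is therefore given by a unit on $\alpha\beta\ne0$, that is, by a constant times a monomial in $\alpha$ and $\beta$. So $\disc$ is linear in $(i,j)$, and hence so is $w$.

\emph{The conductor.} Dividing $x$ by $\pi^i$ and $s$ by $\pi^j$ exhibits $C_{ij}$ as an $\F_p^2$-cover of the $y$-line, with one point at infinity. With $\overline\Q_\ell$-coefficients, its $H^1$ is the sum over $a\in\F_p^\times$ and $b\in\F_p$ of
\[
H^1_c\Bigl(\A^1_{K^{\rm sep}},\ \cL\Bigl(\frac{ay^m}{\pi^{pi}}+\frac{by}{\pi^{pj}}\Bigr)\Bigr)\otimes\cL\Bigl(\frac{au_2}{\pi^{pi}}+\frac{bu_1}{\pi^{pj}}\Bigr).
\]
The second factor has slope $pi$ if $b=0$, and slope $p\max(i,j)$ otherwise.

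The first factor has dimension $m-1$. After a tame extension and a rescaling of $y$, it is the stalk of the Fourier transform of $\cL(ay^m)$ at the point $b\pi^{p(i/m-j)}$. This sheaf is defined over $\F_p$, so we may replace the point by its $p$-th root $b\pi^{i/m-j}$. The sheaf is lisse on $\A^1$, with all slopes at infinity equal to $m/(m-1)$ \cite[\S2]{La}. By (S1), the first factor is therefore tame if $b=0$, and in general its slopes are at most $jm/(m-1)<pj$.

So every slope of the tensor product equals the slope of the second factor. Summing over $a$ and $b$ gives the formula.
\end{proof}

\subsection{Raising the genus}

\begin{lemma}\label{lem:glue}
Let $X$ be a pseudo-semistable model of a curve $C$ of genus $g$, and suppose that $X_k$ has a smooth rational point $P$. Then for every $g^+>g$ there is a curve $C^+/K$ of genus $g^+$ with $w(C^+/K)-\Sw(C^+)=w(C/K)-\Sw(C)$.
\end{lemma}

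\begin{proof}
Attach to $X_k$ at $P$ a smooth curve of genus $g^+-g$. Lift a small affine neighbourhood of the new node to a formal $R$-scheme with local equation $\xi\eta=\pi$. A smooth affine formal scheme is determined by its special fibre. We can therefore glue this lift to the formal completion of $X$ along $X_k\setminus\{P\}$, and to a smooth lift of the rest of the new component.

The resulting formal curve is algebraisable. It gives a pseudo-semistable model $X^+$ with $\nu(X^+)=\nu(X)+1$. The non-smooth locus of $X^+$ consists of that of $X$ and the new node. So the generic fibre $C^+$ is smooth, of genus $g^+$.

Let $f:\tilde X'\to X'$ be the minimal resolution of the normalisation of $X'=X\otimes R^{(n)}$. By (D1) and (D4),
\begin{multline*}
\Sw(C/K^{(n)})-n\disc(X)\\
=\bigl(\disc(\tilde X')-\disc(X')\bigr)-\bigl(\chi_\ell(\tilde X'_{k'})-\chi_\ell(X'_{k'})\bigr)+O(1).
\end{multline*}
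Both brackets are sums over the connected components of the non-smooth locus, and each term depends only on a formal neighbourhood of that component. For the first bracket, this holds because $\lambda$ changes by the Euler characteristic of the cone of $\cO_{X'}\to Rf_*\cO_{\tilde X'}$, while $\langle\omega,\omega\rangle$ changes by $2D\cdot f^*\omega+D^2$, where $\omega_{\tilde X'}=f^*\omega(D)$.

For $X^+$ there is one further term, coming from a point of type $A_{n-1}$. It contributes $0$ to the first bracket and $n-1$ to the second. By \eqref{eq:lim},
\[
\Sw(C^+)-\disc(X^+)=\Sw(C)-\disc(X)-1,
\]
and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{star} says that $w(C/K)=\Sw(C/K)$. Choose $e$ as in Theorem \ref{thm:pss}, so that the minimal regular model over $K_e$ is pseudo-semistable.
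\begin{itemize}
\item[(1)] The hypotheses are preserved by the extension $K_e/K$. Proposition \ref{prop:genus} and Theorem \ref{thm:crit} give \eqref{star} over $K_e$, and \eqref{eq:scale} gives it over $K$.
\item[(2)] The case $2g=(p-1)(p-2)$ is Proposition \ref{prop:fermat}. If $g\ge2$ and $2g\ge p(p-1)$, then $g\ge g_0$, and we apply Proposition \ref{prop:two} and Lemma \ref{lem:glue}.
\item[(3)] By (D3), $w(E/K)=v(\Delta_{\min})-\nu(X)$. If $E$ is not exceptional, Proposition \ref{prop:ell} and Theorem \ref{thm:crit} give $w=\Sw$ over $K_e$. If it is exceptional, Proposition \ref{prop:exc} gives $w-\Sw=2\mu$ over $K_e$. In both cases we conclude by \eqref{eq:scale}.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem{AS09} A. Abbes and T. Saito, \emph{Analyse micro-locale $\ell$-adique en caract\'eristique $p>0$: le cas d'un trait}, Publ. RIMS \textbf{45} (2009), 25--74.

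\bibitem{Bl} S. Bloch, \emph{Cycles on arithmetic schemes and Euler characteristics of curves}, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 421--450.

\bibitem{Bo} J. Borger, \emph{Conductors and the moduli of residual perfection}, Math. Ann. \textbf{329} (2004), 1--30.

\bibitem{De} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem{Ek} T. Ekedahl, \emph{Foliations and inseparable morphisms}, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 139--149.

\bibitem{Er} D. Eriksson, \emph{Discriminants and Artin conductors}, arXiv:1106.3096.

\bibitem{EHN} D. Eriksson, L. H. Halle and J. Nicaise, \emph{A logarithmic interpretation of Edixhoven's jumps for Jacobians}, Adv. Math. \textbf{279} (2015), 532--574; and \emph{Base change conductors through intersection theory and quotient singularities}, arXiv:2410.15370.

\bibitem{JW} L. Ji and J. Waldron, \emph{Structure of geometrically non-reduced varieties}, arXiv:1909.04014.

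\bibitem{Ka89} K. Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

\bibitem{Ka94} K. Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem{KS} K. Kato and T. Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES \textbf{100} (2004), 5--151.

\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Lo} D. Lorenzini, \emph{Reduction in the case of imperfect residue fields}, available on the author's web page.

\bibitem{Ogg} A. P. Ogg, \emph{Elliptic curves and wild ramification}, Amer. J. Math. \textbf{89} (1967), 1--21.

\bibitem{Sa88} T. Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988), 151--173.

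\bibitem{Sa20} T. Saito, \emph{A characterization of ramification groups of local fields with imperfect residue fields}, arXiv:2004.03770.

\bibitem{Sz} M. Szydlo, \emph{Elliptic fibers over non-perfect residue fields}, J. Number Theory \textbf{104} (2004), 75--99.

\bibitem{Ta52} J. Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\bibitem{Ta75} J. Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, Lecture Notes in Math. \textbf{476} (1975), 33--52.

\bibitem{Xi} L. Xiao, \emph{On ramification filtrations and $p$-adic differential equations, II: mixed characteristic case}, arXiv:0811.3792.

\end{thebibliography}

\end{document}
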